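\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=22truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}

\title{The dimension of the space of motivic multiple $T$-values}
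\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Tsumura observed numerically that, in each weight, the multiple
$T$-values span a space at least as large as the space of multiple zeta
values. We prove this for motivic values in all weights. More precisely,
the dimension in weight $k$ is at least a constant times $1.43^k$, whereas
the growth rate for multiple zeta values is $1.3247\ldots$. The proof
uses the depth-graded motivic Lie algebra of level two and a family of Lie
polynomials indexed by planar rooted trees. We also give, in every depth,
explicit combinations of multiple $T$-values which lie in the algebra of
multiple zeta values.
\end{abstract}

\maketitle

\section{Introduction}

Let $k_1,\dots,k_r$ be positive integers with $k_r\geq2$. The
\emph{multiple zeta value} and the \emph{multiple $T$-value} with this
index are
\begin{align*}
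 \zeta(k_1,\dots,k_r)
 &=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}},
 &
 T(k_1,\dots,k_r)
 &=\sum_{\substack{0<n_1<\cdots<n_r\\ n_i\equiv i\bmod 2}}
 \frac{2^r}{n_1^{k_1}\cdots n_r^{k_r}}.
\end{align*}
Both have \emph{weight} $k_1+\cdots+k_r$ and \emph{depth} $r$, and both
equal $1$ for the empty index. We write $\cZ_k$ and $\cT_k$ for the
$\QQ$-spans of the respective values of weight $k$. Zagier's conjecture
predicts $\dim\cZ_k=d_k$, where
\begin{align*}
 \sum_{k\geq0}d_kX^k=\frac{1}{1-X^2-X^3}.
\end{align*}

Kaneko and Tsumura \cite{KT} showed that multiple $T$-values are iterated
integrals of $dt/t$ and $2dt/(1-t^2)$, and that they satisfy the same
shuffle product formula and the same duality as multiple zeta values.
They computed $\dim\cT_k$ numerically for $k\leq15$ and observed that
\begin{align}\label{eq:KT}
 \dim\cT_k\overset{?}{\geq}d_k\qquad\text{for all }k
\end{align}
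appears to hold \cite[Section~5]{KT}. They also made the stronger
prediction $\cZ_k\subset\cT_k$ \cite[Conjecture~5.1]{KT}, which implies
\eqref{eq:KT} under Zagier's conjecture. Chapoton \cite{Chapoton}
studied the dimension question numerically for a one-parameter family
containing both kinds of values.

For real numbers, \eqref{eq:KT} is a statement of transcendence theory.
Its algebraic content is the same inequality for motivic values. Let
$\cE$ be the algebra of motivic Euler sums (alternating multiple zeta
values). It contains the algebra $\cH$ of motivic multiple zeta values and
the algebra $\cT^\mot$ of motivic multiple $T$-values. The period map sends
$\cH_k$ onto $\cZ_k$ and $\cT_k^\mot$ onto $\cT_k$, and it is expected to
be injective. Brown \cite{Brown} proved that $\dim\cH_k=d_k$.

For Hoffman's multiple $t$-values, where all $n_i$ are odd, the motivic
inequality is known. Murakami \cite{Murakami} proved that their span
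contains $\cH$, and Charlton \cite{Charlton} obtained the Fibonacci numbers
as a lower bound for its dimensions. These proofs use that the right
factors in the coaction of a multiple $t$-value are again multiple
$t$-values. The space $\cT^\mot$ does not have this property. The
motivic results on multiple $T$-values in \cite{Murakami,XZ1,XZ2} mainly
concern the question of which values of depth at most three lie in $\cH$.
To our knowledge, no exponential lower bound for $\dim\cT_k^\mot$ was
known. Here we prove the motivic form of \eqref{eq:KT} by giving such a
bound.

Let $M(Y)=\sum_{j\geq2}m_jY^j$ be the power series determined by
\begin{align}\label{eq:def-M}
 M(Y)=\frac{Y^2}{1-Y}+\frac{M(Y)^2+M(Y^2)}{2},
\end{align}
so that $M(Y)=Y^2+Y^3+2Y^4+2Y^5+4Y^6+5Y^7+10Y^8+\cdots$. Define integers
$q_k$ by
\begin{align}\label{eq:def-q}
 \sum_{k\geq0}q_kX^k
 =\frac{1}{1-X^2}\cdot\frac{1}{1-M(X^2)}\cdot
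 \prod_{j\geq2}\frac{1}{(1-X^{2j-1})^{m_j}}.
\end{align}

\begin{mainthm}\leavevmode
\begin{enumerate}
\item[\rm (i)] The algebra $\cT^\mot$ contains a graded polynomial algebra
with Hilbert series \eqref{eq:def-q}.
\item[\rm (ii)] For all $k\geq0$, we have
\begin{align*}
 \dim\cT_k^\mot\geq q_k\geq d_k=\dim\cH_k.
\end{align*}
The second inequality is strict for $k=4$ and for all $k\geq6$. There is
a constant $C>0$ such that $q_k\geq C\cdot1.43^k$ for all $k\geq2$.
\item[\rm (iii)] If $1\leq r\leq k/2$ and $r\equiv k\bmod2$, then some
motivic multiple $T$-value of weight $k$ and depth $r$ is not a linear
combination of motivic Euler sums of smaller depth and products of motivic
Euler sums of positive weight.
\end{enumerate}
\end{mainthm}

Since $d_k$ grows like $(1.3247\ldots)^k$, the space $\cT_k^\mot$ is
exponentially larger than $\cH_k$. Part~(iii) covers every pair $(k,r)$
for which neither duality nor the parity theorem
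\cite[Theorems~3.1 and~3.4]{KT} lowers the depth. The following table
compares $q_k$ with the numerical dimensions of \cite[Section~2]{KT}.

\begin{center}\small
\begin{tabular}{c|cccccccccccccc}
$k$&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\ \hline
$d_k$&1&1&1&2&2&3&4&5&7&9&12&16&21&28\\
$q_k$&1&1&2&2&4&5&8&10&16&21&33&41&66&85\\
$\dim\cT_k$ (numerical)&1&1&2&2&4&5&9&10&19&23&42&49&91&110
\end{tabular}
\end{center}

The bound agrees with the numerical data for $k\leq7$ and $k=9$, but it is
not expected to be sharp in general. We do not prove the inclusion
$\cZ_k\subset\cT_k$. For real numbers, the main theorem gives
\eqref{eq:KT} only under the assumption that the period map is injective.

As in Deligne's work on Euler sums \cite{Deligne}, we work with the motivic
Lie algebra and keep only the terms of lowest depth. In
Section~\ref{sec:lie}, we compute how multiple $T$-values pair with certain
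brackets in which about half of the factors are dual to $\log2$. The
answer is given by a commutative nonassociative product on Lie polynomials
in two letters (Lemma~\ref{lem:closure}). In Section~\ref{sec:trees}, we
show that the relevant elements satisfy no relations for this product. We
expand their products in terms of planar rooted trees and attach a leading
word to each tree (Lemma~\ref{lem:forests}). The main theorem follows by
counting in Section~\ref{sec:proof}.

Section~\ref{sec:descent} is about the intersection $\cT_k\cap\cZ_k$.
Using Galois descent from level two to level one, we give explicit elements
of it in every depth. This extends a family in depth two which was
conjectured by Kaneko and Tsumura and established by Murakami.

\section{Lie polynomials for multiple \texorpdfstring{$T$}{T}-values}
\label{sec:lie}

For a word $w$ in the letters $e_0,e_1,e_{-1}$, let $I^\mot(w)\in\cE$ be
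the regularized motivic iterated integral from $0$ to $1$. The letter
$e_\eta$ stands for $dt/(t-\eta)$, and the first letter of $w$ is the one
nearest to $0$. The weight of $w$ is its length, and its depth is the
number of letters $e_{\pm1}$. We set
\begin{align}\label{eq:def-Tm}
 T^\mot(k_1,\dots,k_r)
 =(-1)^r\sum_{\eta_1,\dots,\eta_r=\pm1}\eta_1\cdots\eta_r\,
 I^\mot(e_{\eta_1}e_0^{k_1-1}\cdots e_{\eta_r}e_0^{k_r-1}).
\end{align}
Its period is $T(k_1,\dots,k_r)$ by \cite[Theorem~2.1]{KT}. The space
$\cT^\mot$ is spanned by $1$ and the elements \eqref{eq:def-Tm} with
$k_r\geq2$. It is an algebra by the shuffle product formula, and it
contains $T^\mot(2)=\frac32\zeta^\mot(2)$.

Let $\cA=\cE/\zeta^\mot(2)\cE$ and $\cL=\cA_{>0}/\cA_{>0}^2$. We need the
following standard facts from \cite{Goncharov,DG,Deligne}; see
\cite[Sections~2 and~3]{Glanois} for an account in this form. The algebra
$\cA$ is a connected graded commutative Hopf algebra, and hence a
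polynomial algebra. There is a noncanonical isomorphism
$\cE\cong\cA\otimes\QQ[\zeta^\mot(2)]$. In weight one,
$I^\mot(e_0)=I^\mot(e_1)=0$ and $I^\mot(e_{-1})=\log^\mot2$. For $n\geq2$,
\begin{align}\label{eq:depth-one}
 I^\mot(e_1e_0^{n-1})=-\zeta^\mot(n),
 \qquad
 I^\mot(e_{-1}e_0^{n-1})=-(2^{1-n}-1)\zeta^\mot(n).
\end{align}
The images in $\cL$ of $\log^\mot2$ and of $\zeta^\mot(n)$ for odd
$n\geq3$ are nonzero. Finally, the coaction
$\Delta\colon\cE\to\cA\otimes\cE$ is given by Goncharov's formula. To
state it, let $\Phi^\mot=\sum_wI^\mot(w)w$, and let a bar denote the
automorphism which exchanges $e_1$ and $e_{-1}$. Then
\begin{align}\label{eq:goncharov}
 \Delta\Phi^\mot
 =\Psi\bigl(e_0,\ \Phi e_1\Phi^{-1},\
 \overline\Phi e_{-1}\overline\Phi^{-1}\bigr)\,\Phi,
\end{align}
where $\Phi$ and $\Psi=\Psi(e_0,e_1,e_{-1})$ are the images of $\Phi^\mot$
with coefficients in $\cA\otimes1$ and $1\otimes\cE$, respectively.

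For $\lambda$ in the graded dual of $\cL$, set
$\psi_\lambda=\sum_{w\neq1}\lambda(I^\mot(w))w$. This is a Lie polynomial
by the shuffle product formula. Let $\fg$ be the space of all
$\psi_\lambda$. For any Lie polynomial $\psi$, define a derivation
$D_\psi$ and a linear operator $L_\psi$ on
$\QQ\langle e_0,e_1,e_{-1}\rangle$ by
\begin{align*}
 D_\psi e_0=0,\quad
 D_\psi e_1=[\psi,e_1],\quad
 D_\psi e_{-1}=[\overline\psi,e_{-1}],\qquad
 L_\psi F=D_\psi F+F\psi.
\end{align*}
Applying $\lambda$ to the left factor of \eqref{eq:goncharov} gives
\begin{align}\label{eq:infinitesimal}
 (\lambda\otimes\operatorname{id})\Delta\Phi^\mot
 =L_{\psi_\lambda}\Phi^\mot.
\end{align}
Since the graded dual of $\cL$ is a Lie algebra, $\fg$ is therefore closed
under the \emph{Ihara bracket}
\begin{align*}
 \{\psi,\chi\}=L_\psi\chi-L_\chi\psi
 =D_\psi\chi-D_\chi\psi-[\psi,\chi].
\end{align*}
This bracket is homogeneous for weight and depth. From the definitions,
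one checks
\begin{align}\label{eq:ihara}
 D_{\{\psi,\chi\}}=[D_\psi,D_\chi],
 \qquad
 \{e_1,\chi\}=0.
\end{align}

Let $\fd_{k,r}$ consist of the depth $r$ parts of those elements of $\fg_k$
which have no terms of depth less than $r$. Then
$\fd=\bigoplus_{k,r}\fd_{k,r}$ is also closed under the Ihara bracket. We
change letters by
\begin{align*}
 e_0=a,\qquad e_1=c+b,\qquad e_{-1}=c-b,
\end{align*}
and we let $\pr\colon\QQ\langle a,b,c\rangle\to\QQ\langle a,b\rangle$ be
the algebra homomorphism given by $c\mapsto0$. It preserves weight and
depth, where the depth in $\QQ\langle a,b\rangle$ is the degree in $b$.

\begin{lem}\label{lem:rank}
Let $k\geq2$. The image of $\cT^\mot_k$ in $\cL$ has dimension at least
$\sum_r\dim\pr(\fd_{k,r})$. If $\pr(\fd_{k,r})\neq0$, then the image in
$\cL$ of some motivic multiple $T$-value of weight $k$ and depth $r$ is not
in the span of the Euler sums of smaller depth.
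\end{lem}

\begin{proof}
By \eqref{eq:def-Tm}, the coefficient of $ba^{k_1-1}\cdots ba^{k_r-1}$ in
$\pr\psi_\lambda$ is $(-1)^r\lambda(T^\mot(k_1,\dots,k_r))$. A nonzero
homogeneous Lie polynomial in $a,b$ contains a Lyndon word for the order
$b<a$ \cite[Chapter~5]{Reutenauer}. In weight at least two, such a word
begins with $b$ and ends with $a$. Thus a linear form $\lambda$ on $\cL_k$
vanishes on $\cT_k^\mot$ if and only if $\pr\psi_\lambda=0$, and the image
of $\cT^\mot_k$ in $\cL$ has dimension $\dim\pr(\fg_k)$. The $r$-th graded
piece of $\pr(\fg_k)$ for the depth filtration contains $\pr(\fd_{k,r})$,
which gives the first claim.

For the second claim, choose $\lambda$ such that $\psi_\lambda$ has no
terms of depth less than $r$ and the depth $r$ part of $\pr\psi_\lambda$ is
nonzero. Then $\lambda$ vanishes on all Euler sums of depth less than $r$,
but not on all multiple $T$-values of depth $r$.
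\end{proof}

We now construct elements of $\pr(\fd)$. For
$u,v\in\QQ\langle a,b\rangle$, let $\delta_u$ be the derivation with
$\delta_ua=0$ and $\delta_ub=[u,b]$, and set
\begin{align*}
 u*v=\delta_uv+\delta_vu,
 \qquad
 \langle u,v\rangle=\delta_uv-\delta_vu-[u,v].
\end{align*}
The second operation is the Ihara bracket in two letters. For odd
$n\geq3$, define
\begin{align}\label{eq:def-P}
 P_n=[b,\ad_a^{n-1}(b)]
 =\sum_{\substack{i+j=n-1\\ i\geq1,\ j\geq0}}
 (-1)^{i}\binom{n-1}{i}\bigl(ba^jba^i-a^iba^jb\bigr).
\end{align}
It has weight $n+1$ and depth $2$. Write
$\pr(\fd)=\fP^{\mathrm{odd}}\oplus\fP^{\mathrm{ev}}$ for the decomposition
by the parity of the depth.

\begin{lem}\label{lem:closure}\leavevmode
\begin{enumerate}
\item[\rm (i)] The space $\fP^{\mathrm{ev}}$ contains
$[b,\fP^{\mathrm{odd}}]$ and is closed under $\langle\,,\rangle$.
\item[\rm (ii)] The space $[b,\fP^{\mathrm{odd}}]$ contains
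$P_3,P_5,P_7,\dots$ and is closed under $*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\psi$ has depth $r$, then $\pr\overline\psi=(-1)^r\pr\psi$. Hence
\begin{align*}
 \pr D_\psi e_1=[\pr\psi,b],
 \qquad
 \pr D_\psi e_{-1}=(-1)^{r+1}[\pr\psi,b].
\end{align*}
Taking the sum and the difference, we obtain
\begin{align}
 \pr D_\psi c&=-[b,\pr\psi]&&(r\text{ odd}),\label{eq:odd}\\
 \pr\circ D_\psi&=\delta_{\pr\psi}\circ\pr&&(r\text{ even}),\label{eq:even}
\end{align}
where it suffices to check \eqref{eq:even} on the letters $a,b,c$. By
\eqref{eq:even}, we have
$\pr\{\psi,\chi\}=\langle\pr\psi,\pr\chi\rangle$ for $\psi,\chi$ of even
depth. So $\fP^{\mathrm{ev}}$ is closed under $\langle\,,\rangle$.

The linear form dual to $\log^\mot2$ gives $e_{-1}\in\fd$. By
\eqref{eq:ihara}, we have $\{c,\psi\}=\frac12\{e_{-1},\psi\}$, so $\fd$ is
stable under $\{c,\cdot\}$. Since $D_cb=[c,b]$ and $D_cc=0$, we have
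$\pr\circ D_c=0$. For $\psi$ of odd depth, \eqref{eq:odd} now gives
\begin{align}\label{eq:c-bracket}
 \pr\{c,\psi\}=-\pr D_\psi c=[b,\pr\psi].
\end{align}
This proves (i).

By \eqref{eq:depth-one}, the space $\fd_{n,1}$ contains
\begin{align*}
 \ad_{e_0}^{n-1}\bigl(e_1+(2^{1-n}-1)e_{-1}\bigr)
 =2^{1-n}\ad_a^{n-1}\bigl((2^n-1)b+c\bigr)
\end{align*}
for odd $n\geq3$. Hence $P_n\in[b,\fP^{\mathrm{odd}}]$. Now let
$\varphi,\psi\in\fd$ have odd depth, and set
\begin{align*}
 u=[b,\pr\varphi],\qquad v=[b,\pr\psi],\qquad
 \theta=\{c,\varphi\},\qquad\chi=\{\theta,\psi\}.
\end{align*}
Then $\chi\in\fd$ has odd depth. By \eqref{eq:ihara} and \eqref{eq:odd},
\begin{align*}
 [b,\pr\chi]=-\pr D_\theta D_\psi c+\pr D_\psi D_\theta c.
\end{align*}
The first term equals $\delta_uv$ by
\eqref{eq:odd}--\eqref{eq:c-bracket}. For the second term, we use
$D_\theta c=D_cD_\varphi c$ and
\begin{align*}
 \pr\circ D_\psi D_c=-\pr\circ[D_c,D_\psi]
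 =-\pr\circ D_{\{c,\psi\}}=-\delta_v\circ\pr.
\end{align*}
So the second term is $-\delta_v(\pr D_\varphi c)=\delta_vu$. We conclude
that $[b,\pr\chi]=u*v$, which proves (ii).
\end{proof}

For example, $P_3=bbaa-2baba+2abab-aabb$. The corresponding linear form
takes the values $1$ and $-2$ on $T^\mot(1,3)$ and $T^\mot(2,2)$. So these
two elements are indecomposable, while the form vanishes on the product
$T^\mot(2)^2=4T^\mot(1,3)+2T^\mot(2,2)$, as it must.

\section{Planar trees and leading words}\label{sec:trees}

Let $\fM$ be the smallest subspace of $\QQ\langle a,b\rangle$ which
contains $P_3,P_5,\dots$ and is closed under $*$. The aim of this section
is the following statement.

\begin{prop}\label{prop:free}\leavevmode
\begin{enumerate}
\item[\rm (i)] $(\fM,*)$ is the free commutative nonassociative algebra,
without unit, on $P_3,P_5,P_7,\dots$.
\item[\rm (ii)] The Lie algebra generated by $\fM$ under
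$\langle\,,\rangle$ is the free Lie algebra on the vector space $\fM$.
\end{enumerate}
\end{prop}

\begin{rem}
The same two structures occur in the work of McLachlan and Murua
\cite[Theorem~1]{MM} on the universal Lie algebra generated by a kinetic
and a potential energy. In the proof of Lemma~\ref{lem:closure}, the
element $c$ plays the role of the kinetic energy. The expansion in planar
trees used below is the standard one for post-Lie algebras
\cite[Section~3.1]{MKL}; for the post-Lie description of the Ihara bracket,
see \cite[Section~3]{BK}. What we have to show is that the particular
elements $P_n$ satisfy no further relations.
\end{rem}

By a \emph{tree}, we mean a finite rooted tree in which the children of
each vertex are ordered and each vertex $v$ carries an odd label
$n_v\geq3$. We write $\tau=B_n(\tau_1,\dots,\tau_m)$, with $m\geq0$, if the
root has label $n$ and the subtrees at its children are
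$\tau_1,\dots,\tau_m$. A \emph{forest} is a finite sequence of trees. For
a forest $\omega$, let $\ell(\omega)$ be the number of pairs of vertices
$(u,v)$ such that $u$ is a proper ancestor of $v$.

We define $E_\tau\in\QQ\langle a,b\rangle$ recursively. Let
$\tau=B_n(\tau_1,\dots,\tau_m)$. In each word of $P_n$, distribute the
indices $1,\dots,m$ among the two letters $b$ in all $2^m$ ways, and replace
a letter $b$ which receives the indices $i_1<\cdots<i_s$ by
\begin{align*}
 [E_{\tau_{i_1}},[E_{\tau_{i_2}},\dots,[E_{\tau_{i_s}},b]\dots]].
\end{align*}
Then $E_\tau$ is the sum of the results, with the coefficients of $P_n$. In
particular, $E_\tau=P_n$ if $m=0$. We also define a word by
\begin{align*}
 w_\tau=a\,w_{\tau_1}\cdots w_{\tau_m}\,ba^{n-2}b.
\end{align*}
For a forest $\omega=(\tau_1,\dots,\tau_m)$, set
$E_\omega=E_{\tau_1}\cdots E_{\tau_m}$ and
$w_\omega=w_{\tau_1}\cdots w_{\tau_m}$. The word $w_\omega$ factors
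uniquely into the pieces $a$ and $ba^{n-2}b$. Reading these as opening
brackets and labelled closing brackets recovers $\omega$. So the words
$w_\omega$ are pairwise distinct.

\begin{lem}\label{lem:forests}
The elements $E_\omega$, where $\omega$ runs over all forests, are linearly
independent.
\end{lem}

\begin{proof}
If $\omega$ has $N$ vertices, then $E_\omega$ has depth $2N$. We may
therefore fix $N\geq1$. In a word
\begin{align*}
 w=a^{i_0}ba^{i_1}b\cdots ba^{i_{2N}},
\end{align*}
we call the factor $a^{i_p}$ an even or an odd \emph{gap}, according to the
parity of $p$. We call $w$ \emph{special} if each of the $N$ odd gaps has
odd length and the even gaps have total length $N$. Let $h(w)$ be the
number of pairs consisting of a letter $a$ in an even gap and an odd gap to
its right. We will show that $w_\omega$ is special, that it has a nonzero
coefficient in $E_\omega$, and that every special word $w$ of $E_\omega$
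satisfies
\begin{align}\label{eq:h-bound}
 h(w)\leq\binom{N+1}{2}+\ell(\omega),
 \qquad\text{with equality if and only if }w=w_\omega.
\end{align}

Expand $E_\omega$ completely. A term is obtained by choosing, for each
vertex $v$, a word of $P_{n_v}$ and, if $v$ is not a root, one of the two
letters $b$ of its parent together with a side of that letter. The
letters coming from $v$ and its descendants form a factor $J_v$ of the
resulting word, and $J_v$ contains an even number of letters $b$. By
\eqref{eq:def-P}, the word chosen for $v$ is $a^iba^jb$ or $ba^jba^i$, with
$i\equiv j\bmod2$. We call $a^i$ the outer block and $a^j$ the inner block
of $v$. Insertions take place next to a letter $b$, so they do not break a
block, and the outer block stands at one end of $J_v$. If $i$ and $j$ are
odd, the two blocks are separated by an odd number of letters $b$. So one
of them lies in an even gap and the other in an odd gap.

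Suppose that the term gives a special word $w$. Each of the $N$ odd gaps
contains a block of odd length, and each of the $N$ vertices supplies at
most one such block. Hence all blocks have odd length, and each odd gap
consists of exactly one block. Let $x_v$ and $y_v$ be the blocks of $v$ in
an even and in an odd gap, respectively. The $x_v$ have total length $N$,
so each of them is a single letter. Writing $<$ for ``to the left of'', we
get
\begin{align*}
 h(w)=\#\{(u,v)\mid x_u<y_v\}.
\end{align*}
A pair $(v,v)$ contributes at most $1$. If $u\neq v$ and neither is an
ancestor of the other, then $J_u$ and $J_v$ are disjoint, so $(u,v)$ and
$(v,u)$ together contribute exactly $1$. If $u$ is a proper ancestor of
$v$, they contribute at most $2$. As $J_v$ contains no block of $u$, they
contribute $2$ exactly when $x_u<J_v<y_u$. This proves the inequality in
\eqref{eq:h-bound}. Equality holds if and only if
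\begin{align}\label{eq:nested}
 x_u<y_u\quad\text{for all }u,
 \qquad
 x_u<J_v<y_u\quad\text{for all children }v\text{ of }u.
\end{align}

Assume \eqref{eq:nested}. Call a vertex $v$ even or odd according to the
parity of the number of letters $b$ to the left of $J_v$. If $v$ is odd,
then $y_v$ is its outer block, so $J_v$ ends with $y_v$. If $u$ is even,
then $x_u$ is its outer block, so the word chosen for $u$ is
$aba^{n_u-2}b$. By \eqref{eq:nested}, all children of an even vertex $u$
are attached to its first letter $b$. Those on the right side of this
letter are odd. If there were any, the rightmost of them, say $v$, would
have $y_v$ directly followed by $y_u$. This is impossible, since an odd gap
consists of one block. So all children of $u$ stand on the left side, in
their given order, and they are even.

All roots are even. By induction, there is thus only one term for which
equality can hold. This term gives the word $w_\omega$, which is special,
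and it satisfies \eqref{eq:nested}. Its coefficient is
$\prod_v(n_v-1)\neq0$. This proves our claims.

Finally, consider a nontrivial linear combination of the $E_\omega$, and
choose a forest $\omega$ occurring in it with $\ell(\omega)$ maximal. By
\eqref{eq:h-bound}, the word $w_\omega$ occurs in none of the other
elements of the combination. Hence the combination is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
For trees $\sigma,\tau$ and a vertex $v$ of $\tau$, let $\sigma\circ_v\tau$
be obtained from $\tau$ by attaching the root of $\sigma$ as a new last
child of $v$. We have
\begin{align}\label{eq:grafting}
 \delta_{E_\sigma}E_\tau=\sum_{v\in\tau}E_{\sigma\circ_v\tau}.
\end{align}
Indeed, let $\tau=B_n(\tau_1,\dots,\tau_m)$. The derivation
$\delta_{E_\sigma}$ acts either on one of the inserted elements
$E_{\tau_i}$, where we use induction, or on one of the two letters $b$ of
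$P_n$. In the second case, it creates a new innermost bracket
$[E_\sigma,b]$, which gives the term where $v$ is the root.

Write $\sigma\circ\tau$ for the tree obtained by attaching $\sigma$ at the
root. Every tree with at least two vertices is uniquely of this form. So
the trees correspond bijectively to the noncommutative nonassociative
monomials in the one-vertex trees under $\circ$. If $\sigma$ has
$|\sigma|$ vertices, then
\begin{align*}
 \ell(\sigma\circ_v\tau)\geq\ell(\sigma)+\ell(\tau)+|\sigma|,
\end{align*}
with equality only if $v$ is the root. Evaluate the monomial corresponding
to $\tau$ on the $P_n$, using the product $(u,v)\mapsto\delta_uv$. By
\eqref{eq:grafting} and induction, the result is $E_\tau$ plus a sum of
elements $E_{\tau'}$ with $|\tau'|=|\tau|$ and $\ell(\tau')>\ell(\tau)$.
By Lemma~\ref{lem:forests}, these results are linearly independent.

Now expand a commutative monomial for $*$ by $u*v=\delta_uv+\delta_vu$. We
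get a sum, with positive coefficients, of the noncommutative monomials which
reduce to it when the order of the factors is forgotten. Different
commutative monomials give disjoint sets of noncommutative ones. This
proves (i).

For (ii), define operators $K_uF=\delta_uF+Fu$ on $\QQ\langle a,b\rangle$.
The identity $[\delta_u,\delta_v]=\delta_{\langle u,v\rangle}$ holds on $a$
and $b$, and it gives
\begin{align}\label{eq:K}
 [K_u,K_v]=K_{\langle u,v\rangle},\qquad K_u1=u.
\end{align}
Let $V$ be the span of the $E_\tau$ for all trees $\tau$. By
\eqref{eq:grafting}, we have $\delta_uV\subset V$ for $u\in V$, and in
particular $\fM\subset V$. For $u_1,\dots,u_m\in\fM$, it follows that
\begin{align*}
 K_{u_1}\cdots K_{u_m}1\in u_m\cdots u_1+\sum_{s<m}V^s,
\end{align*}
where $V^s$ is the span of the concatenation products of $s$ elements of
$V$. By Lemma~\ref{lem:forests}, concatenation embeds the tensor algebra of
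$V$ into $\QQ\langle a,b\rangle$. Hence the map
$u_1\otimes\cdots\otimes u_m\mapsto K_{u_1}\cdots K_{u_m}1$ is injective on
the tensor algebra of $\fM$. By \eqref{eq:K}, its restriction to the free
Lie algebra on $\fM$ is the evaluation map for $\langle\,,\rangle$. This
proves (ii).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first compare the numbers $q_k$ and $d_k$. For power series $F$ and
$G$, we write $F\succeq G$ if $F-G$ has nonnegative coefficients.

\begin{lem}\label{lem:count}
We have $q_k\geq d_k$ for all $k$, with strict inequality for $k=4$ and
$k\geq6$. Moreover, there is $C>0$ with $q_k\geq C\cdot1.43^k$ for all
$k\geq2$.
\end{lem}

\begin{proof}
The series $1/(1-M(Y))$ counts words in an alphabet with $m_j$ letters of
degree $j$. Let $\alpha$ and $\beta$ be the letters of degrees $2$ and $3$.
The word $\alpha\beta$ and the letters other than $\alpha$ freely generate a
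submonoid. Therefore
\begin{align*}
 \frac{1}{1-M}\succeq\frac{1}{1-M'},
 \qquad\text{where }M'=M-Y^2+Y^5.
\end{align*}
For $2\leq j\leq7$, the coefficient of $Y^j$ in $M'$ is $j-2$. For
$j\geq8$, equation \eqref{eq:def-M} and induction give
\begin{align*}
 m_j\geq1+m_{j-2}+m_{j-3}\geq1+(j-4)+1=j-2.
\end{align*}
Thus $M'\succeq Y^3/(1-Y)^2$. With $O=X^3/(1-X^2)$, this says
$M'(X^2)\succeq O^2$. Since $m_j\geq1$ for $j\geq2$, we obtain
\begin{align}\label{eq:comparison}
 \frac{1}{1-M(X^2)}\prod_{j\geq2}\frac{1}{(1-X^{2j-1})^{m_j}}
 \succeq\frac{1+O}{1-O^2}=\frac{1-X^2}{1-X^2-X^3}.
\end{align}
The coefficients of $X^4$ and $X^7$ are $1$ and $3$ on the left, and $0$
and $1$ on the right. Dividing \eqref{eq:comparison} by $1-X^2$ proves the
first statement.

Let $y=0.489$, so that $y^{-1}>1.43^2$. If $M(y)$ were finite, then
\eqref{eq:def-M} would give
\begin{align*}
 (1-M(y))^2=1-\frac{2y^2}{1-y}-M(y^2)
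 \leq1-\frac{2y^2}{1-y}-\frac{y^4}{1-y^2}<1-0.935-0.075<0.
\end{align*}
So $M(y)=\infty$, and there is $J$ with $\sum_{i=2}^Jm_iy^i\geq1$. Write
$1/(1-M)=\sum_jg_jY^j$. Since $g_j\geq1$ for $j\geq2$, we can choose
$C'>0$ with $g_j\geq C'y^{-j}$ for $2\leq j\leq J+1$. The inequality
$g_j\geq\sum_{i=2}^Jm_ig_{j-i}$ extends this to all $j\geq2$. The second
statement follows, because $q_{2j}\geq g_j$, $q_{2j+3}\geq g_j$, and
$q_2,q_3,q_5>0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The product $*$ adds weights and depths, and there is one generator $P_n$
in each even weight $n+1\geq4$. By Proposition~\ref{prop:free}~(i), the
graded space $\fM$ is the direct sum of the span of the generators and a
copy of $\operatorname{Sym}^2\fM$. Comparing with \eqref{eq:def-M}, we see
that $\fM$ has dimension $m_j$ in weight $2j$.

By Lemma~\ref{lem:closure}~(ii), we have
$\fM\subset[b,\fP^{\mathrm{odd}}]$. So $\fP^{\mathrm{odd}}$ has dimension
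at least $m_j$ in weight $2j-1$. By Lemma~\ref{lem:closure}~(i) and
Proposition~\ref{prop:free}~(ii), the space $\fP^{\mathrm{ev}}$ contains
the free Lie algebra on $\fM$. Let $l_j$ be the dimension of this Lie
algebra in weight $2j$. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{align}\label{eq:PBW}
 \prod_{j\geq2}\frac{1}{(1-X^{2j})^{l_j}}=\frac{1}{1-M(X^2)}.
\end{align}

By Lemma~\ref{lem:rank}, we can choose, for each $j\geq2$, a set of $m_j$
motivic multiple $T$-values of weight $2j-1$ and a set of $l_j$ of weight
$2j$, such that all their images in $\cL$ are linearly independent. As
$\cA$ is a polynomial algebra, their images in $\cA$ are algebraically
independent. The element $T^\mot(2)=\frac32\zeta^\mot(2)$ is not a zero
divisor and generates the kernel of $\cE\to\cA$. Hence the chosen values
and $T^\mot(2)$ are algebraically independent in $\cE$. By
\eqref{eq:PBW}, the algebra which they generate has Hilbert series
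\eqref{eq:def-q}. This proves (i). Part~(ii) follows from (i),
Lemma~\ref{lem:count} and Brown's theorem.

The monomials with $N$ factors show that $\fM$ is nonzero in depth $2N$ and
every even weight $k\geq4N$. Therefore $\pr(\fd_{k,r})\neq0$ for $r=2N$
and even $k\geq2r$, and also for $r=2N-1$ and odd $k\geq2r+1$. Part~(iii)
now follows from the second claim of Lemma~\ref{lem:rank}.
\end{proof}

\section{Some combinations of level one}\label{sec:descent}

By the main theorem, $\cT^\mot_k\cap\cH_k$ is an exponentially small part
of $\cT^\mot_k$. We finish with a construction of elements of this
intersection. Define a linear map $\mathsf T$ on $x_r\QQ[x_1,\dots,x_r]$
by
\begin{align*}
 \mathsf T\Biggl(\prod_{i=1}^r\frac{x_i^{k_i-1}}{(k_i-1)!}\Biggr)
 =T(k_1,\dots,k_r),
\end{align*}
and define $\mathsf T^\mot$ in the same way using $T^\mot$.

\begin{thm}\label{thm:descent}
Let $Q\in\QQ[x_1,\dots,x_r]$ be homogeneous of degree $k-r$ and divisible by
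\begin{align*}
 \prod_{1\leq i\leq j\leq r}(x_i+x_{i+1}+\cdots+x_j).
\end{align*}
Then $\mathsf T^\mot(Q)\in\cH_k$, and hence $\mathsf T(Q)\in\cZ_k$.
\end{thm}

As in the descent arguments of Murakami \cite{Murakami} at level two and
Bachmann \cite{Bachmann} at level six, we place the given elements in a
family which is well behaved under the coaction. We use the following form
of the results of \cite{Deligne,Brown,Glanois}. There is an isomorphism of
graded comodule algebras
\begin{align}\label{eq:alphabet}
 \cE\cong\QQ\langle f_1,f_3,f_5,\dots\rangle\otimes\QQ[f_2],
\end{align}
with the shuffle product and the deconcatenation coaction on the right,
under which $\cH$ corresponds to
$\QQ\langle f_3,f_5,\dots\rangle\otimes\QQ[f_2]$.

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
For $\eta=\pm1$, set $e_\eta(t)=\exp(t\ad_a)e_\eta$. Let $F$ be a linear
form on $\QQ\langle e_0,e_1,e_{-1}\rangle$ which vanishes in large weights.
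For $p\geq0$ and $\boldsymbol\eta\in\{\pm1\}^p$, define the polynomial
\begin{align*}
 F_{\boldsymbol\eta}(t_1,\dots,t_p)
 =F\bigl(e_{\eta_1}(t_1)\cdots e_{\eta_p}(t_p)\bigr).
\end{align*}
The series $\Phi^\mot$ is the exponential of a Lie series without a term
$e_0$. So it is a series in the elements $\ad_a^j(e_{\pm1})$, and
$F(\Phi^\mot)=0$ if all $F_{\boldsymbol\eta}$ are zero. We call $F$
\emph{separated} if each $F_{\boldsymbol\eta}$ vanishes on all hyperplanes
$t_i=0$ and $t_i=t_j$ with $i\neq j$. Let $W\subset\cE$ be the space of all
$F(\Phi^\mot)$ with $F$ separated.

Any $\psi\in\fg$ is a linear combination of partial derivatives at
$u_1=\cdots=u_s=0$ of products
$e_{\varepsilon_1}(u_1)\cdots e_{\varepsilon_s}(u_s)$ with $s\geq1$.
Evaluating the same derivatives at $u_1=\cdots=u_s=t$ gives
$\psi(t)=\exp(t\ad_a)\psi$. As $D_\psi$ commutes with $\ad_a$, we have
\begin{align*}
 D_\psi e_1(t)=[\psi(t),e_1(t)],
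 \qquad
 D_\psi e_{-1}(t)=[\overline\psi(t),e_{-1}(t)].
\end{align*}
Hence $(F\circ L_\psi)_{\boldsymbol\eta}$ is a linear combination of
polynomials obtained as follows. We differentiate some
$F_{\boldsymbol\eta'}$ with respect to $s$ of its variables, and then set
these variables equal to one of the remaining variables or to $0$. The
remaining variables are not differentiated, so $F\circ L_\psi$ is separated
if $F$ is. For $\psi=e_{-1}$, no derivative is taken at all, so all
$(F\circ L_\psi)_{\boldsymbol\eta}$ vanish if $F$ is separated.

Let $\partial_n$ be the operator on \eqref{eq:alphabet} which removes an
initial letter $f_n$ and annihilates the other words. It has the form
$(\lambda\otimes\operatorname{id})\Delta$ for a linear form $\lambda$ on
$\cL_n$. By \eqref{eq:infinitesimal} and $\fg_1=\QQ e_{-1}$, we have shown
that $\partial_nW\subset W$ for all odd $n$ and that $\partial_1W=0$. If an
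element of $W$ contained a word with a letter $f_1$, then removing the
letters before it would give an element of $W$ not annihilated by
$\partial_1$. Therefore $W\subset\cH$.

Finally, \eqref{eq:def-Tm} writes $\mathsf T^\mot(Q)=F(\Phi^\mot)$, where
$F$ is a combination of the coefficients of words
$e_{\eta_1}a^{k_1-1}\cdots e_{\eta_r}a^{k_r-1}$. We have
\begin{align*}
 e_{\eta_1}(t_1)\cdots e_{\eta_r}(t_r)
 =\exp(t_1a)\,e_{\eta_1}\exp((t_2-t_1)a)\cdots e_{\eta_r}\exp(-t_ra).
\end{align*}
So $F_{\boldsymbol\eta}=\pm Q(t_2-t_1,\dots,t_r-t_{r-1},-t_r)$ if
$\boldsymbol\eta$ has length $r$, and $F_{\boldsymbol\eta}=0$ otherwise.
With $t_{r+1}=0$, this substitution turns $x_i+\cdots+x_j$ into
$t_{j+1}-t_i$. Thus $F$ is separated, and
$\mathsf T^\mot(Q)\in W\subset\cH$.
\end{proof}

For $Q=x_1^{p-1}x_2^{q-1}(x_1+x_2)^m$ with $p,q\geq2$ and $m\geq1$, we get
\begin{align*}
 \sum_{i+j=m}\binom{p+i-1}{i}\binom{q+j-1}{j}T(p+i,q+j)\in\cZ_{p+q+m}.
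\end{align*}
In even weight, this is the case $p\geq2$ of \cite[Conjecture~5.3]{KT},
which was proved by Murakami \cite{Murakami}. The first case in depth three
says that
\begin{align*}
 &T(4,3,2)+T(4,2,3)+T(3,2,4)+T(2,3,4)\\
 &\qquad+2\bigl(T(3,4,2)+T(3,3,3)+T(2,5,2)+T(2,4,3)\bigr)
\end{align*}
lies in $\cZ_9$. Theorem~\ref{thm:descent} requires $k\geq r(r+3)/2$, so
the number of linearly independent elements which it provides in weight $k$
grows subexponentially. A proof of $\cZ_k\subset\cT_k$ will therefore need
a larger family.

\end{document}
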